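\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}
\newcommand{\NP}{\textsf{NP}}

\title{Recognition Complexity of Straight-Line Triangle Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which planar graphs have a straight-line drawing in which every face
is a triangle. Aerts and Felsner asked whether these graphs can be recognized
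in polynomial time. We prove that the problem is \NP-complete, with a fixed as
well as with a variable embedding, already for $3$-connected graphs of bounded
degree whose faces have length at most four. The proof views a drawing as an
assignment of vertices to faces that has to avoid certain cuts of size two.

As a consequence, it is \NP-complete to recognize the contact graphs of
dissections of a triangle into triangles, known as proper touching triangle
graphs.
\end{abstract}

\section{Introduction}

By Tutte's theorem~\cite{Tutte}, every $3$-connected planar graph can be drawn
with convex faces. The simplest convex shape is a triangle, and a face of any
length can take this shape if all but three of its angles are equal to~$\pi$.
A \emph{straight-line triangle representation}, or \emph{SLTR}, of a
$2$-connected planar graph is a crossing-free straight-line drawing in which
the boundary of every face, including the outer one, is a non-degenerate
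triangle. Thus an SLTR is a dissection of a triangle into triangles. The prism
has one and the cube does not. Aerts and Felsner, who began the systematic
study of these drawings in 2013, left the following problem open~\cite{AF}.

\begin{question}\label{q:main}
Is there a polynomial-time algorithm that decides whether a given planar graph
has an SLTR?
\end{question}

There is reason to expect a positive answer. The main combinatorial choice is
which vertex is flat in which face. A face of length~$\ell$ needs $\ell-3$ flat
angles, and a vertex of degree at least three can supply one. These conditions
describe a factor problem in the vertex-face incidence graph, which is solvable
by bipartite matching. For drawings with rectangular faces, a matching problem
of this kind is all there is to solve~\cite{MHN}. For triangles, some of the
assignments cannot be drawn, and the issue is whether they can be avoided
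efficiently.

We also consider the dual problem. The \emph{contact graph} of a dissection has
a vertex for each tile, and an edge for each pair of tiles that share a segment
of positive length. The contact graphs of dissections of a triangle into
triangles are called \emph{proper touching triangle graphs}~\cite{KMN}.

\paragraph*{Our Results.}
Unless $\textsf{P}=\NP$, the answer to Question~\ref{q:main} is no.

\begin{theorem}\label{thm:main}
Each of the following problems is \NP-complete.
\begin{enumerate}
\item\label{it:fixed} Given a $3$-connected plane graph, decide whether it has
  an SLTR with the given embedding.
\item\label{it:variable} Given a $3$-connected planar graph, decide whether it
  has an SLTR with some embedding.
\item\label{it:touching} Given a $3$-connected planar graph, decide whether it
  is a proper touching triangle graph.
\end{enumerate}
The first two problems remain \NP-complete for graphs of bounded maximum degree
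in which every face has length $3$ or~$4$.
\end{theorem}

The bound on the face length is best possible, since every crossing-free
straight-line drawing of a triangulation is an SLTR. In our instances for
Statement~\ref{it:fixed} the outer face has length~$3$. It therefore does not
matter whether its three corners are prescribed, as they are in~\cite{AF}.

\paragraph*{Previous Results.}
Aerts and Felsner~\cite{AF} characterized the assignments of flat angles that
come from an SLTR. Their condition is closely related to the stretchability
criterion of de~Fraysseix and Ossona de Mendez~\cite{FO} for contact systems of
arcs. A given assignment can be tested by solving a system of linear equations,
so the recognition problem belongs to \NP~\cite{AF}. A second
characterization, in terms of Schnyder labelings, leads to an integral
two-commodity flow problem~\cite{AFSchnyder}. Neither gives an efficient way to
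find a suitable assignment.

Gansner, Hu and Kobourov~\cite{GHK} studied graphs represented by triangles
with touching sides. Kobourov, Mondal and Nishat~\cite{KMN} proved that all
$3$-connected cubic planar graphs are proper touching triangle graphs, and gave
a fixed-parameter recognition algorithm for $3$-connected planar graphs. We are
not aware of an earlier hardness result for any of the problems in
Theorem~\ref{thm:main}.

\begin{remark}
Our approach resembles the work of Goetze, Jungeblut and
Ueckerdt~\cite{GJU} on subgraphs of planar cubic graphs. They describe a
solution by an assignment of vertices to incident faces. Well-behaved counting
conditions on this assignment give a tractable factor problem. The need to
avoid cuts of size two, on the other hand, lets them encode planar
satisfiability: choices are passed along corridors of faces, and the remaining
space is filled to obtain a rigid embedding. Our reduction has a similar outline.

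Two things are different for triangles. Every vertex on a face is a candidate
for a flat angle, so we need a gadget that takes this option away. Also, no
single face creates the obstruction. The relevant cut lies in a directed graph
that depends on the assignment, and it couples the choices of two faces that
have no vertex in common.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. A \emph{plane graph} is a planar graph with
an embedding, which includes the choice of the outer face. A vertex is
\emph{inner} if it is not on the outer face. An \emph{$\ell$-face} is a face
bounded by a cycle of length~$\ell$. By Whitney's theorem, all embeddings of a
$3$-connected planar graph have the same facial cycles. A connected plane graph
on at least four vertices is $3$-connected if its faces are bounded by cycles
and any two of these are disjoint or meet in one vertex or one edge;
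see~\cite{MT}. We use the following special case.

\begin{observation}\label{obs:3con}
Let $G$ be a connected plane graph on at least four vertices with only
$3$-faces and $4$-faces. If opposite vertices of a $4$-face never lie on a
second common face, then $G$ is $3$-connected.
\end{observation}

\paragraph*{Flat Angles.}
In an SLTR, a vertex is \emph{flat in} a face if its angle in that face
equals~$\pi$. Exactly $\ell-3$ vertices are flat in an $\ell$-face, and a
vertex of degree at least three is flat in at most one face.

Let $Z$ be a set of vertices. We call $v\in Z$ \emph{enclosed by $Z$} if $v$ is
an inner vertex with all its neighbors in~$Z$, or if $v$ is flat in a face and
its two neighbors along that face are in~$Z$. The next observation is the
obstruction behind the characterization in~\cite{AF}.

\begin{observation}\label{obs:hull}
In an SLTR, let $Z$ contain all vertices of some face. Then at least three
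vertices of $Z$ are not enclosed by~$Z$.
\end{observation}

\begin{proof}
The convex hull of $Z$ has at least three extreme points. An extreme point does
not lie between two other points of~$Z$. Nor is it an inner vertex with all
neighbors in~$Z$, as it would then have an angle larger than $\pi$ in an inner
face.
\end{proof}

Let $G_1,G_2$ be $3$-connected plane graphs whose outer faces are $3$-faces. To
\emph{insert} $G_2$ into an inner $3$-face of~$G_1$ is to place it there and
identify its outer cycle with the boundary of that face. Any two non-degenerate
triangles are affinely equivalent, which gives the following.

\begin{observation}\label{obs:insert}
The graph obtained by inserting $G_2$ into $G_1$ is $3$-connected. It has an
SLTR if and only if both $G_1$ and $G_2$ have one.
\end{observation}

\paragraph*{Convex Combinations.}
We need Tutte's theorem with weights that are not necessarily symmetric.

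\begin{theorem}[Tutte~\cite{Tutte}; see Floater~\cite{Floater} and Gortler,
Gotsman and Thurston~\cite{GGT}]\label{thm:tutte}
Let $G$ be a $3$-connected plane graph whose outer face is a $3$-face. Place
the outer vertices at the corners of a non-degenerate triangle, and suppose
that each inner vertex is a convex combination of all its neighbors with
positive coefficients. Then the straight-line drawing is crossing-free and all
its inner faces are strictly convex.
\end{theorem}

\paragraph*{Planar Satisfiability.}
We call a CNF formula \emph{restricted} if its variable-clause incidence graph
is planar, each clause has two or three literals, and each variable occurs
exactly twice positively and once negatively.

\begin{theorem}[Dahlhaus et al.~\cite{DJPSY}]\label{thm:sat}
Satisfiability of restricted formulas is \NP-complete.
\end{theorem}

\section{Triangle Representations for a Fixed Assignment}\label{sec:assignment}

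Throughout this section, $G$ is a $3$-connected plane graph whose outer face is
a $3$-face with vertex set~$S$. An \emph{assignment} gives each inner
$\ell$-face $\ell-3$ of its vertices, such that no vertex is assigned twice and
no vertex of $S$ is assigned. The other three vertices of the face are its
\emph{corners}. A vertex that is not assigned to any face is \emph{free}.

An assignment defines a digraph $D$ on $V(G)$. A vertex assigned to a face has
arcs to its two neighbors along that face. A free inner vertex has arcs to all
its neighbors. No arcs leave the vertices of~$S$. A set $A$ of vertices is
\emph{linked} to a set $B$ if $D$ contains $|A|$ vertex-disjoint directed paths
from $A$ to~$B$. Paths of length zero are allowed.

The following lemma restates the sufficient condition of Aerts and
Felsner~\cite{AF} in a form that suits our gadgets. We include a proof. It
combines their linear system with the argument of Linial, Lov\'asz and
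Wigderson~\cite{LLW} that disjoint paths yield points in general position.

\begin{lemma}\label{lem:realize}
If the corners of every inner face are linked to~$S$, then $G$ has an SLTR in
which the vertices flat in each face are exactly those assigned to it.
\end{lemma}

\begin{proof}
Place $S$ at the corners of a triangle~$T$. Let $\Lambda$ be the polytope of
non-negative weights $\lambda$ on the arcs of $D$ for which the arcs leaving
each inner vertex have total weight~$1$. Consider the equations
\begin{equation}\label{eq:system}
  z_v=\sum_{vu\in E(D)}\lambda_{vu}\,z_u \qquad (v\notin S)
\end{equation}
for positions $z_v\in\mathbb{R}^2$. By the maximum principle, they have a
unique solution whenever every vertex reaches $S$ along arcs of positive
weight. This solution is a rational function of~$\lambda$. Each inner vertex is
a corner of some inner face and so reaches $S$ in~$D$. Hence the solution is
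unique for all $\lambda$ in the relative interior of~$\Lambda$.

Fix an inner face $f$ and three disjoint paths from its corners to~$S$. At each
inner vertex on these paths, put weight~$1$ on the next arc of its path. At any
other inner vertex, put weight~$1$ on the first arc of a shortest directed path
to~$S$. With these weights every vertex reaches~$S$, and the corners of $f$ are
placed at the three corners of~$T$. The signed area spanned by the corners of
$f$ is therefore a non-zero rational function on~$\Lambda$. As there are
finitely many faces, we can choose $\lambda$ in the relative interior
of~$\Lambda$ such that no inner face has collinear corners.

Consider the path along $f$ between two consecutive corners. Its internal
vertices are assigned to~$f$, so by~\eqref{eq:system} its edge vectors are
positive multiples of one another. Thus the boundary of $f$ is mapped
homeomorphically onto the boundary of a non-degenerate triangle~$T_f$. In
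particular, all edges have positive length. Extend the drawing to a continuous
map $\varphi$ from the closed disk bounded by the outer cycle to~$T$, such that
$\varphi$ maps each closed inner face $f$ homeomorphically onto~$T_f$.

It remains to show that $\varphi$ is injective. For $0<\varepsilon<1$, give
each neighbor $u$ of an inner vertex $v$ the weight
$(1-\varepsilon)\lambda_{vu}+\varepsilon/\deg(v)$, where $\lambda_{vu}=0$ if
$vu$ is not an arc. By Theorem~\ref{thm:tutte}, these weights yield
crossing-free drawings with convex faces. They converge to our drawing as
$\varepsilon\to0$. Since no edge and no face degenerates in the limit, three
properties carry over:
\begin{itemize}
\item the triangles $T_f$ have disjoint interiors;
\item the two triangles at an inner edge lie on opposite sides of it;
\item the angles at an inner vertex sum to~$2\pi$, and those at an outer vertex
  sum to the angle of~$T$.
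\end{itemize}
By the last two properties, $\varphi$ is an open map to~$T$. If two points had
the same image, then disjoint neighborhoods of them would have images that
overlap in a non-empty open subset of~$T$. A point of this subset that is on no
edge would be interior to two of the triangles, contrary to the first property.
\end{proof}

\section{\NP-Hardness for a Fixed Embedding}\label{sec:fixed}

In this section we prove the following proposition. Together with
Theorem~\ref{thm:sat}, it gives the hardness in Statement~\ref{it:fixed} of
Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:reduction}
Given a restricted formula~$\Psi$, one can construct in polynomial time a
$3$-connected plane graph $G_\Psi$ that has an SLTR if and only if $\Psi$ is
satisfiable. Its maximum degree is bounded by an absolute constant, all its
faces have length $3$ or~$4$, and its outer face has length~$3$.
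\end{proposition}

We first assume that the incidence graph of $\Psi$ is connected, and fix an
embedding of it. The construction starts with a \emph{frame}~$H$, whose
$4$-faces encode~$\Psi$ provided that certain \emph{pinned} vertices cannot be
flat in them. We then attach a gadget to each pinned vertex and fill the
remaining space, which gives a graph~$G'$. A local replacement inside the
attached gadgets turns $G'$ into~$G_\Psi$.

\begin{figure}[tb]
\centering
\tikzset{lv/.style={circle,draw,fill=white,inner sep=1.5pt},
         pn/.style={circle,draw,fill=black,inner sep=1.5pt},
         every label/.style={font=\small,inner sep=1.5pt}}
\begin{tikzpicture}[scale=1.1]
  \node[lv,label=left:$w$] (w) at (180:1) {};
  \node[pn,label=below right:$d$] (d) at (135:0.85) {};
  \node[lv,label=below:$x$] (x) at (90:1) {};
  \node[pn,label=right:$k$] (k) at (45:1) {};
  \node[lv,label=right:$w'$] (W) at (0:1) {};
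  \node[pn,label=above left:$d'$] (D) at (-45:0.85) {};
  \node[lv,label=above:$x'$] (X) at (-90:1) {};
  \node[pn,label=left:$k'$] (K) at (-135:1) {};
  \node[pn,label=above:$a$] (a) at (-1.2,1.6) {};
  \node[lv,label=above:$t$] (t) at (0.9,1.6) {};
  \node[pn,label=below:$a'$] (A) at (1.2,-1.6) {};
  \node[lv,label=below:$t'$] (T) at (-0.9,-1.6) {};
  \draw (w)--(d)--(x)--(k)--(W)--(D)--(X)--(K)--(w);
  \draw (w)--(a)--(x) (a)--(t)--(k) (W)--(A)--(X) (A)--(T)--(K);
  \node at (-0.8,1) {\small$f$}; \node at (0.3,1.28) {\small$g$};
  \node at (0.8,-1) {\small$f'$}; \node at (-0.3,-1.28) {\small$g'$};
  \node at (0,-2.4) {(a)};
\end{tikzpicture}
\hfill
\begin{tikzpicture}[scale=1.1]
  \node[lv] (m) at (0,0) {};
  \node[pn,label=below:$p_1$] (p1) at (270:1.7) {};
  \node[lv,label=right:$p_2$] (p2) at (30:1.7) {};
  \node[lv,label=left:$p_3$] (p3) at (150:1.7) {};
  \foreach \i/\j/\ang in {1/2/330,2/3/90,3/1/210}{
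    \node[lv] (b\i) at (\ang:0.45) {};
    \node[lv] (c\i) at (\ang:1.25) {};
    \node[lv,label=\ang:$r_{\i}$] (r\i) at (\ang:1.95) {};
    \draw (p\i)--(b\i)--(p\j) (p\i)--(c\i)--(p\j) (p\i)--(r\i)--(p\j);
    \draw (m)--(p\i);
    \draw[densely dashed] (m)--(b\i) (c\i)--(r\i);
  }
  \node at (0,0.7) {\small$b_2$}; \node at (0.22,1.42) {\small$c_2$};
  \node at (0,-2.4) {(b)};
\end{tikzpicture}
\hfill
\begin{tikzpicture}
  \node[lv,label=below:$p$] (p) at (0,0) {};
  \node[lv,label=below:$q$] (q) at (4,0) {};
  \node[lv,label=above:$r$] (r) at (2,3.4) {};
  \node[lv,label=below:$c$] (c) at (1.2,0.48) {};
  \node[lv,label=below right:$\bar c$] (C) at (2,0.8) {};
  \node[lv,label=below:$\bar q$] (Q) at (2.8,1.12) {};
  \node[lv,label=left:$\bar r$] (R) at (2,1.867) {};
  \node[lv,label=right:$\bar p$] (P) at (2,1.3) {};
  \draw (p)--(c)--(q)--(r)--(p) (P)--(C)--(Q)--(R)--(P);
  \draw (p)--(P) (c)--(C) (q)--(Q) (r)--(R);
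  \node at (2,-0.9) {(c)};
\end{tikzpicture}
\caption{(a)~The variable gadget, with pinned vertices in black. (b)~A pin; its
central vertex is~$m$. Each dashed edge is later replaced by a cube. (c)~A
cube, drawn with five triangles.}
\label{fig:gadgets}
\end{figure}

\paragraph*{The Frame.}
Certain $4$-faces of $H$ are called \emph{cells}, and all other faces are
\emph{holes}. Vertices of $H$ that are not pinned are \emph{live}.
\begin{itemize}
\item A \emph{variable gadget}, shown in Figure~\ref{fig:gadgets}(a), has a
  hole bounded by the cycle $(w,d,x,k,w',d',x',k')$, which we call its
  \emph{chamber}. Outside this cycle there are four more vertices $a,t,a',t'$
  and four cells
  \[
    f=(w,d,x,a),\quad g=(x,k,t,a),\quad
    f'=(w',d',x',a'),\quad g'=(x',k',t',a').
  \]
  The vertices $a,d,k,a',d',k'$ are pinned. The vertices $w$ and $t'$ are the
  \emph{positive terminals}, and $t$ is the \emph{negative terminal}.
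\item A \emph{clause gadget} is a single cell with one terminal per literal.
  Its other vertices are pinned. With two literals, the terminals are opposite.
  With three literals, they form a path, whose internal vertex is the
  \emph{middle terminal}.
\item A \emph{wire} has live vertices $u_0,\dots,u_4$ and four cells. The
  $i$-th cell has $u_{i-1}$ and $u_i$ as opposite vertices. Its other two
  vertices are new and pinned.
\end{itemize}
Replace the vertices of the incidence graph by the corresponding gadgets.
Replace each edge by a wire, identifying $u_0$ with a variable terminal of the
right sign and $u_4$ with a clause terminal, so that each terminal is used
once. This can be done without crossings, because the two positive terminals of
a variable can be used in either order. The result is the connected plane
graph~$H$. Besides the chambers, it has one \emph{ordinary} hole for each face
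of the incidence graph. Every vertex of $H$ lies on a hole.

\paragraph*{Pins.}
A \emph{pin} has vertices $m$ and $p_i,b_i,c_i,r_i$ for $i=1,2,3$, with indices
taken modulo~$3$; see Figure~\ref{fig:gadgets}(b). For each~$i$ it has the
$4$-face $(p_i,b_i,p_{i+1},c_i)$ and the $3$-faces
\[
  (p_i,b_i,m),\quad (p_{i+1},b_i,m),\quad (p_i,c_i,r_i),\quad (p_{i+1},c_i,r_i).
\]
Its boundary is the cycle $(p_1,r_1,p_2,r_2,p_3,r_3)$. For each pinned
vertex~$v$, place a pin in a hole at $v$ and identify $p_1$ with~$v$. The pins
of $d,k,d',k'$ go into the chamber of their variable gadget. Every other pinned
vertex lies on just one hole, and this hole is ordinary. From now on, the
boundary of a hole includes the boundaries of its pins.

\paragraph*{Filling the Holes.}
Each hole is bounded by one closed walk, say of length~$L$. Inside the hole,
draw a cycle of length~$2L$ that has one vertex for each edge of the walk and
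one for each visit of the walk to a vertex, in the order of the walk. Join the
former to both ends of their edge, and the latter to the visited vertex. Inside
this cycle draw a second cycle of length~$2L$, and join the two cycles to form
an antiprism. Finally, triangulate the second cycle by a zigzag path.

The hole is now divided into $3$-faces. The graph induced by the $4L$ new
vertices is the \emph{core} of the hole. It is $3$-connected, and every vertex
on the boundary of the hole has at least three neighbors in it. Choose an
ordinary hole~$h_0$, and let a $3$-face of its core be the outer face. This
completes~$G'$.

\paragraph*{Cubes.}
Let $c$ be one of the six vertices $b_i,c_i$ of a pin. It has three neighbors:
$p=p_i$, $q=p_{i+1}$, and a vertex $r\in\{m,r_i\}$. Delete the edge~$cr$. In
the resulting face $(p,c,q,r)$, add a cycle $(\bar p,\bar c,\bar q,\bar r)$ and
the edges $p\bar p$, $c\bar c$, $q\bar q$, $r\bar r$. These eight vertices form
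a \emph{cube} with five new $4$-faces; see Figure~\ref{fig:gadgets}(c). Doing
this for all such vertices $c$ yields~$G_\Psi$.

Both $G'$ and $G_\Psi$ have bounded degree, size linear in that of~$\Psi$, and
only $3$-faces and $4$-faces. Every $4$-face is a cell or belongs to a pin or a
cube. In each case, its opposite vertices are non-adjacent and lie on no other
common $4$-face. Hence both graphs are $3$-connected by
Observation~\ref{obs:3con}.

\subsection{From a Representation to a Truth Assignment}

The outer vertices of $G_\Psi$ belong to the core of an ordinary hole. So all
vertices and faces considered in the next three lemmas are inner ones.

\begin{lemma}\label{lem:pin}
In an SLTR of~$G_\Psi$, every pinned vertex is flat in a face of its pin.
\end{lemma}

\begin{proof}
Let $Z$ be the vertex set of a cube, named as above. The five vertices
$c,\bar p,\bar c,\bar q,\bar r$ have all their neighbors in~$Z$. By
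Observation~\ref{obs:hull}, none of $p,q,r$ is enclosed by~$Z$, so none of them
is flat in one of the five faces of the cube. These faces need five distinct
flat vertices. Hence $c$ is flat in one of them.

It follows that neither $b_i$ nor $c_i$ is flat in $(p_i,b_i,p_{i+1},c_i)$. The
three faces of this form in a pin need three distinct flat vertices, which must
be $p_1,p_2,p_3$.
\end{proof}

Thus the flat vertex of every cell is live. The next lemma provides the one
constraint in the frame that is not a counting condition.

\begin{lemma}\label{lem:conflict}
In an SLTR of~$G_\Psi$, no variable gadget has both $w$ flat in $f$ and $w'$
flat in~$f'$.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $Z$ consist of $a$, $a'$ and all vertices on or inside
the cycle $(w,d,x,k,w',d',x',k')$. The vertices inside this cycle have all
their neighbors in~$Z$, and so do $x$ and~$x'$. The vertices $d,k,d',k'$ are
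enclosed by $Z$ by Lemma~\ref{lem:pin}, since their pins lie in the chamber.
Finally, $w$ is flat between $a$ and~$d$, and $w'$ is flat between $a'$
and~$d'$. So every vertex of $Z\setminus\{a,a'\}$ is enclosed by~$Z$,
contradicting Observation~\ref{obs:hull}.
\end{proof}

\begin{lemma}\label{lem:sound}
If $G_\Psi$ has an SLTR, then $\Psi$ is satisfiable.
\end{lemma}

\begin{proof}
Call a terminal of a variable gadget \emph{active} if it is flat in the first
cell of its wire. Set a variable to false if its negative terminal is active,
and to true otherwise.

Suppose that the negative terminal $t$ is active. Then the flat vertex of $g$
is~$x$, and so the flat vertex of $f$ is~$w$. By Lemma~\ref{lem:conflict}, the
flat vertex of $f'$ is~$x'$, and so the flat vertex of $g'$ is~$t'$. Hence
neither positive terminal is active. This shows that every active terminal
belongs to a true literal.

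In the cell of a clause, some terminal is flat. It is the vertex $u_4$ of a
wire. Then $u_3$ is flat in the fourth cell of this wire, $u_2$ in the third,
$u_1$ in the second, and $u_0$ in the first. So $u_0$ is active, and the clause
is satisfied.
\end{proof}

\subsection{From a Truth Assignment to a Representation}

\begin{lemma}\label{lem:complete}
If $\Psi$ is satisfiable, then $G_\Psi$ has an SLTR.
\end{lemma}

\begin{proof}
We draw $G'$ by Lemma~\ref{lem:realize} and add the cubes afterwards. Fix a
satisfying truth assignment, and select one true literal in each clause. Assign
vertices to the $4$-faces of $G'$ as follows.
\begin{itemize}
\item In each pin, assign $p_i$ to $(p_i,b_i,p_{i+1},c_i)$.
\item For a true variable, assign $x,t,w',x'$ to $f,g,f',g'$, respectively. For
  a false variable, assign $w,x,x',t'$ to $f,g,f',g'$, respectively.
\item In the wire of a selected literal, assign $u_{i-1}$ to the $i$-th cell,
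  and assign $u_4$ to the cell of the clause. In every other wire, assign $u_i$
  to the $i$-th cell.
\end{itemize}
The terminals of true literals are not used inside their variable gadgets, so
no vertex is assigned twice. Let $D$ be the digraph of this assignment and $S$
the set of outer vertices. All core vertices are free, and so are the vertices
$m,b_i,c_i,r_i$ of each pin. Each pin contains the three disjoint directed
paths $P_i=(p_i,c_i,r_i)$. The next two claims verify the hypothesis of
Lemma~\ref{lem:realize}.

\begin{claim}\label{cl:free}
Let $X$ be a set of at most two vertices. Then every free vertex outside $X$
has a directed path to $S$ in $D-X$.
\end{claim}

\begin{claimproof}
Say that a vertex \emph{escapes} if it has such a path, and call a hole
\emph{good} if all its core vertices outside $X$ escape. Each core stays
connected when $X$ is deleted. Since $S\not\subseteq X$, the hole $h_0$ is
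good, and any other hole is good as soon as one of its core vertices escapes.

A \emph{passage} from a hole $h$ to a hole $h'$ is a directed path from a
vertex on the boundary of $h$ to a free vertex on the boundary of~$h'$. Its
ends have three neighbors in the respective cores. Therefore, if $h'$ is good
and some passage from $h$ to $h'$ avoids~$X$, then $h$ is good. In particular,
a hole with three disjoint passages to good holes is good.

Let $h$ and $h'$ be the holes on the two sides of a wire. Each of
$u_1,u_2,u_3$ starts a passage from $h$ to~$h'$. If $u_i$ is free, it is a
passage by itself. Otherwise it is assigned to a cell of the wire, and it has
an arc to the pinned vertex of that cell on the side of~$h'$. From there we
follow the path $P_1$ of the pin. Distinct vertices are assigned to distinct
cells, so the three passages are disjoint. The dual of the incidence graph is
connected, and hence all ordinary holes are good.

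Now consider a chamber. For either truth value, $D$ has the arcs $xa$
and~$x'a'$. Continued in the pins of $a$ and~$a'$, they give two passages to
ordinary holes. If the variable is false, then $w'$ is free and is a third
passage by itself. If it is true, then $w$ is free or is assigned to the first
cell of its wire, and it starts a third passage as in the previous paragraph.
The three passages are disjoint, so the chamber is good.

Thus all holes are good, and every free vertex outside $X$ on the boundary of a
hole escapes. This covers the free vertices of $H$ and the vertices~$r_i$. The
remaining free vertices are $m$, $b_i$ and~$c_i$ in the pins. Each of them has
directed paths to $r_1,r_2,r_3$ that share only their first vertex:
\[
\begin{array}{llll}
  \text{from } m: & mP_1, & mP_2, & mP_3;\\
  \text{from } b_i: & b_iP_i, & b_iP_{i+1}, & b_i\,m\,P_{i+2};\\
  \text{from } c_i: & c_i\,r_i, & c_iP_{i+1}, & c_i\,p_i\,b_i\,m\,P_{i+2}.
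\end{array}
\]
If the first vertex is not in~$X$, then one of the three paths avoids~$X$, and
its last vertex escapes.
\end{claimproof}

\begin{claim}\label{cl:corners}
The corners of every inner face of $G'$ are linked to the set of free vertices.
\end{claim}

\begin{claimproof}
Let $R$ be the set of free vertices outside the cores. We define a directed
path from each vertex $v$ of $H$ to~$R$, called its \emph{route}.
\begin{itemize}
\item If $v$ is free, its route has length zero.
\item If $v$ is pinned, its route is the arc $p_1c_1$ of its pin.
\item Suppose that $v$ is assigned to a cell~$Q$, and is not the middle
  terminal of~$Q$. Then $v$ has a pinned neighbor on $Q$ that lies on no other
  cell. (In a variable gadget this is one of $d,k,d',k'$.) The route of $v$
  goes to this neighbor and continues with its route.
\item If $v$ is a middle terminal assigned to its clause cell, its route goes
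  to another terminal of this clause and continues with the route of that
  terminal. The latter is free or assigned to a cell of its own wire.
\end{itemize}

Consider a cell~$Q$. If $Q$ does not belong to a clause with three literals,
then two corners are pinned and one is live. The route of the live corner meets
no other vertex of~$Q$, and so does not enter the pins of the other two. If $Q$
belongs to a clause with three literals, then one corner is pinned, and the
routes of the other two stay in two different wires and their pins. In both
cases the corners of $Q$ are linked to~$R$, by paths that avoid the vertex
assigned to~$Q$.

Next we show that the two ends of every edge on the boundary of a hole are
linked to~$R$. For an edge between two corners of a cell, we have just seen
this. If one end is the vertex assigned to the cell, we first follow its arc to
its other neighbor on the cell, which is a corner. The only edges of $H$ on no
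cell are $kw'$ and $k'w$ in the variable gadgets, and the routes of their ends
are disjoint. An edge on the boundary of a pin has the form~$p_jr_i$, and here
we use the arc~$p_jc_j$.

A $3$-face created when filling a hole consists of core vertices and at most
two boundary vertices. If there are two, they are the ends of a boundary edge.
The core vertices are free, and the paths above avoid the cores, so the claim
holds for these faces.

Finally, each face of a pin has exactly one corner $p_j$ that is not free. At
least one of its free out-neighbors $b_j,c_j$ is not on that face, which gives
the required third path.
\end{claimproof}

Consider an inner face and a set $X$ of at most two vertices. One of the three
paths from Claim~\ref{cl:corners} avoids~$X$, and by Claim~\ref{cl:free} its
last vertex reaches $S$ in $D-X$. By Menger's theorem, the corners of the face
are linked to~$S$. So Lemma~\ref{lem:realize} gives an SLTR of~$G'$ in which no
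free vertex is flat.

It remains to draw the cubes; see Figure~\ref{fig:gadgets}(c). Let $c$ and its
neighbors $p,q,r$ be as in the definition of a cube. All three angles at $c$
are smaller than~$\pi$, so $c$ lies in the interior of the triangle~$pqr$. The
ray from $p$ through $c$ meets the open segment $qr$ in a point~$s$. Place
$\bar c$ and $\bar q$, in this order, on the open segment from $c$ to~$s$. Then
$\bar q$ is interior to the triangle $\bar cqr$, so the ray from $q$ through
$\bar q$ meets the open segment~$r\bar c$. Place $\bar r$ at this point, and
place $\bar p$ on the open segment~$\bar r\bar c$. The five faces of the cube
are now the triangles $p\bar c\bar p$, $p\bar pr$, $cq\bar q$, $qr\bar r$ and
$\bar c\bar q\bar r$, and they tile the polygon $(p,c,q,r)$. No other face is
affected, so we obtain an SLTR of~$G_\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
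If the incidence graph is connected, the proposition follows from
Lemmas~\ref{lem:sound} and~\ref{lem:complete}. Otherwise, construct one graph
for each component. Insert each of these graphs into an inner $3$-face of the
preceding one, choosing a face that is disjoint from the outer cycle of the
latter. The degree stays bounded, and Observation~\ref{obs:insert} completes
the proof.
\end{proof}

\section{Variable Embeddings and Touching Triangles}\label{sec:variable}

If the outer face can be chosen, it could be placed inside a gadget and disable
it. We prevent this by using two copies of~$G_\Psi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Deciding whether a plane graph has an SLTR is in \NP~\cite{AF}. For the second
problem we guess the embedding as well. For the third, we guess the plane graph
formed by the corners and sides of the tiles, which has linear size. So all
three problems are in \NP, and Statement~\ref{it:fixed} follows from
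Proposition~\ref{prop:reduction} and Theorem~\ref{thm:sat}.

For Statement~\ref{it:variable}, take a plane octahedron with outer face~$T$,
and insert copies of $G_\Psi$ into two vertex-disjoint inner faces. The
resulting graph $G_2$ is $3$-connected, has bounded degree, and has only
$3$-faces and $4$-faces. If $\Psi$ is satisfiable, then $G_2$ has an SLTR by
Observation~\ref{obs:insert}. Conversely, consider an SLTR of $G_2$ with any
embedding. By Whitney's theorem it has the same facial cycles, and its outer
face is an inner face of at most one copy of~$G_\Psi$. The inner faces of the
other copy are all drawn as bounded triangles. This is an SLTR of $G_\Psi$ with
its original outer face, so $\Psi$ is satisfiable.

For Statement~\ref{it:touching}, obtain $G_3$ from $G_2$ by adding a vertex in
the face~$T$, adjacent to its three vertices. Let $K$ be the dual of~$G_3$.
Both $G_3$ and $K$ are $3$-connected. Suppose that $\Psi$ is satisfiable, and
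take an SLTR of $G_2$ with outer face~$T$. Prolong each side of $T$ beyond its
clockwise end, and join the three new endpoints. This surrounds $T$ with three
triangles that touch one another pairwise, each of which contains one side
of~$T$. The result is a dissection of a triangle with contact graph~$K$.

Conversely, suppose that a dissection of a triangle into triangles has contact
graph~$K$. Let $\Gamma$ be the plane graph formed by the corners and sides of
the tiles. Two touching tiles share a single segment, and no corner lies in its
relative interior. So they share exactly one edge of~$\Gamma$. The dual
of~$\Gamma$, with the vertex for the outer face removed, is therefore an
embedding of~$K$. Its bounded faces correspond to the inner vertices
of~$\Gamma$. By Whitney's theorem, its faces also correspond to the vertices
of~$G_3$. Let $v$ be the vertex of $G_3$ that corresponds to the unbounded
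face. Then $G_3-v$ is a subgraph of~$\Gamma$, and every facial cycle of $G_3$
that avoids $v$ bounds a tile. One of the two copies of $G_\Psi$ avoids~$v$,
and $\Gamma$ contains an SLTR of this copy with its original outer face. Hence
$\Psi$ is satisfiable.
\end{proof}

\begin{remark}
The converse directions above do not use the shape of the outer boundary. The
problems in Statements~\ref{it:variable} and~\ref{it:touching} thus remain
\NP-hard if the dissected region may be any convex polygon, or any simple
polygon.
\end{remark}

\section{Discussion and Open Problems}

An assignment of flat angles with the right counts can be found by matching,
and a given assignment can be tested in polynomial time. By
Theorem~\ref{thm:main}, finding an assignment that passes the test is
nevertheless hard, even when each face needs at most one flat angle. In
particular, unless $\NP=\textsf{coNP}$, the graphs without an SLTR have no
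characterization by obstructions that can be verified in polynomial time.

Our construction has two features that suggest further questions. First, the
pins rely on cuts of size three, so the reduction says nothing about
$4$-connected graphs. Second, the cores contain many vertices that are not flat
in any face. By Euler's formula, a $3$-connected graph with $n$ vertices and an
SLTR has at least $2n-3$ edges, with equality exactly if all vertices except
the three outer corners are flat in some face. Is recognition polynomial for
graphs with $2n-3$ edges?

Finally, our argument for contact graphs uses that the triangles leave no gaps.
It does not determine the complexity of recognizing the side-contact graphs of
arbitrary packings of triangles.

\end{document}
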